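\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}
\title[Cotangent bundles inside Schubert varieties]
{Cotangent bundles inside Kac--Moody Schubert varieties}
\author{Claude}
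\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the cotangent bundle to a smooth projective variety $Y$ is an
open subset of a Schubert variety (of any Kac--Moody group) if and only if
$Y$ is Hermitian symmetric, and that this Schubert variety is unique when the
symmetric space $Y$ is irreducible. We also determine which conical symplectic
resolutions and, in simply laced types, which twisted cotangent bundles to flag
varieties have such a compactification. The twisted case gives new examples in
all Lie types.
\end{abstract}

\maketitle

\section{Introduction}
All varieties in this paper are complex. By a \emph{Schubert compactification}
of a variety $U$ we mean an open immersion of $U$ into a Schubert variety in a
partial flag variety of a Kac--Moody group. The group need not be affine, or
even symmetrizable, and no equivariance is required.

Lusztig (cf.~\cite{lus}) found Schubert compactifications of the nilpotent
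orbit closures of a cyclic quiver. Guided by this and by work of Strickland
(cf.~\cite{st}), Lakshmibai (cf.~\cite{lak}) proved that the cotangent bundle
to the Grassmannian $G_{d,n}$ is open in an affine Schubert variety
$X(\kappa_d)$. Lakshmibai, Ravikumar and Slofstra (cf.~\cite{lrs}) obtained an
affine Schubert compactification $X(\kappa)$ of $T^*G/P$ for every cominuscule
$G/P$, and \cite{ls1} gives a characteristic-free construction.

Beyond the cominuscule case, the known results concern particular embeddings.
Lakshmibai, Seshadri and Singh (cf.~\cite{lss}) asked whether some embedding
does the same for $T^*SL_n/B$, and excluded one explicit family of maps when
$n=3$. Lakshmibai and Singh (cf.~\cite{ls2}) showed that their embedding of
$T^*SL_n/P$ is dense in a Schubert variety only for $P$ maximal. On the other
hand, Mirkovi\'c and Vybornov (cf.~\cite{mv}) compactified every $T^*SL_n/P$
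by a convolution variety.

We determine the exact range of Lakshmibai's theorem, and extend it to twisted
cotangent bundles. Call a variety \emph{Hermitian symmetric} if it is
isomorphic to a (possibly empty) product of cominuscule flag varieties.

\head{(A)} For a smooth connected projective variety $Y$, the bundle $T^*Y$
has a Schubert compactification if and only if $Y$ is Hermitian symmetric. The
answer is the same for $T^*Y\times Z$, with $Z$ a variety of our choice
(cf.~Theorem~\ref{ctgt}). In particular, the question of \cite{lss} has a
negative answer for all $n\ge3$, all embeddings and all Kac--Moody groups.

\head{(B)} Let $T^*_\xi(G/P)=G\times^P(\xi+\fu)$ be a twisted cotangent
bundle, and $M$ the centralizer of $\xi$. If $M\cap P$ has abelian unipotent
radical, then $T^*_\xi(G/P)$ is open in an explicit smooth Schubert variety
$X(\kappa(\xi))$. For $G$ simply laced, no other twisted cotangent bundle has a
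Schubert compactification (cf.~Theorem~\ref{twist}). For $\xi=0$ the
construction gives the theorems of \cite{lak,lrs}. For $\xi\ne0$ it has
non-trivial instances in all types, including $E_8$, $F_4$ and $G_2$. Some
twists in types $B$, $C$, $F_4$ remain undecided (cf.~Remark~\ref{gap}).

\head{(C)} The only conical symplectic resolutions with a Schubert
compactification are the varieties $T^*Y\times\C^{2k}$ with $Y$ Hermitian
symmetric (cf.~Theorem~\ref{symp}).

\head{(D)} For $Y$ cominuscule, every Schubert variety compactifying $T^*Y$ is
isomorphic to $X(\kappa)$. Unless $Y$ is a projective space, even the affine
Cartan matrix, the parabolic subgroup and the element $\kappa$ are forced
(cf.~Theorem~\ref{uniq}).

\smallskip
Here is the plan of the paper. In \S\ref{prelim}, we collect facts on
\emph{Kac--Moody Schubert varieties}. In \S\ref{elt}, we construct the element
$\kappa(\xi)$. In \S\ref{main}, we prove the lemma behind all the converse
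statements: a proper morphism from a smooth open subset of a Schubert variety
has smooth reduced fibres. In \S\ref{bundle}, we prove (A), (B), (C), and in
\S\ref{unique}, we prove (D).

\section{Kac--Moody Schubert varieties}\label{prelim}
Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, and
$\cG\supset\cB\supset\cT$ the associated Kac--Moody group, Borel subgroup and
torus, as in \cite{kumar}. The simple roots $\alpha_i$ are linearly
independent characters of $\cT$, and
$a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. Let $W$ be the Weyl group. For
$J\subset I$, we have the parabolic subgroups $\cP_J$ and $W_J$, and the set
$W^J$ of minimal representatives of $W/W_J$. An element $x\in W$ also denotes
the corresponding $\cT$-fixed point of $\cG/\cP_J$; the base point is $e$. For
$x\in W^J$, let $C(x)=\cB x$ be the Schubert cell and $X(x)$ its closure. A
product of Schubert varieties is again one. Fibres and fixed loci always carry
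their reduced structure.

We use the following standard facts. See \cite[Ch.~VII, VIII, XII]{kumar} for
Facts 1 and 2, \cite[\S3.1]{bjb} for Fact 3, and \cite{iv,bb} for Fact 4. Put
$\Inv(x)=\{\beta>0\mid x^{-1}\beta<0\}$.

\head{Fact 1:} $X(w)$ is a normal projective variety, the union of the cells
$C(x)$, $x\le w$. The cell $C(x)$ is $\cT$-isomorphic to the product of the
root groups $U_\beta$, $\beta\in\Inv(x)$, applied to $x$. The group $\cB$ acts
on $X(w)$ through a finite-dimensional connected solvable group $H$ with
maximal torus $\cT$. Every non-empty closed $H$-stable subset contains $e$.
The \emph{Schubert curves} $X(s_i)$, $i\notin J$, $s_i\le w$, form a basis of
$H_2(X(w))$.

\head{Fact 2:} The irreducible $\cT$-stable curves (\emph{$\cT$-curves}) in
$\cG/\cP_J$ are the orbits $SL_2(\beta)x\cong\PP^1$, where $\beta$ is a real
root with $s_\beta x\ne x$. Such a curve has tangent weights $\pm\beta$ at its
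fixed points $x,s_\beta x$, and it lies in $X(w)$ if both points do. It is
determined by $x$ and $\pm\beta$, and also by its two fixed points. If $X(w)$
is smooth at $x$, then $T_xX(w)$ is the direct sum of the tangent lines to the
$\cT$-curves of $X(w)$ through $x$.

\head{Fact 3:} $\Inv(y)\subset\Inv(yx)$ if and only if
$\ell(yx)=\ell(y)+\ell(x)$. In this case $\Inv(yx)=\Inv(y)\sqcup y\Inv(x)$.

\head{Fact 4:} The fixed locus of a diagonalizable group acting on a variety
is smooth wherever the variety is, and its tangent space consists of the
invariant vectors. Let $\C^*$ act on a smooth quasi-projective variety, and let
$F$ be a complete fixed component whose normal bundle has a single, positive
weight. Then the points whose limit as $t\to0$ lies in $F$ form an open set
isomorphic to that normal bundle, equivariantly for any commuting torus
action.

\section{The element $\kappa(\xi)$}\label{elt}
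Let $G$ be semisimple and simply connected. Identify $\fg$ with $\fg^*$ by the
invariant form for which the long roots of each simple factor have squared
length $2$. Let $P$ be a parabolic subgroup with Levi subgroup $L$, and let
$\fu$ be the Lie algebra of its unipotent radical. For $\xi$ in the centre of
$\operatorname{Lie}L$, the \emph{twisted cotangent bundle} and its moment map
are
$$T^*_\xi(G/P)=G\times^P(\xi+\fu),\qquad \mu(g,\eta)=\Ad(g)\eta\in\fg .$$
The map $\mu$ is proper, and $T^*_0(G/P)=T^*G/P$. The centralizer $M$ of $\xi$
is a Levi subgroup containing $L$, and $M\cap P$ is parabolic in $M$. Set
$$Y_\xi=M/(M\cap P),\qquad \fn=\fu\cap\operatorname{Lie}M .$$

\begin{lem}\label{induce}
The map $(g,\eta)\mapsto(g,\xi+\eta)$ is an isomorphism
$G\times^{M\cap P}\fn\to T^*_\xi(G/P)$. For $x\in\operatorname{Lie}M$
nilpotent, $\mu^{-1}(\xi+x)$ is isomorphic to the fibre over $x$ of the moment
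map of $T^*Y_\xi$.
\end{lem}
\begin{proof}
The semisimple part of any element of $\xi+\fu$ is $P$-conjugate to $\xi$, and
the elements with semisimple part $\xi$ form $\xi+\fn$. So the map is a
bijective morphism of smooth varieties, hence an isomorphism. By uniqueness of
the Jordan decomposition, $\Ad(g)(\xi+\eta)=\xi+x$ holds exactly when $g\in M$
and $\Ad(g)\eta=x$.
\end{proof}

\subsection{A Cartan matrix}\label{cartan}
For the rest of this section, suppose that $\fn$ is abelian. Choose opposite
parabolic subgroups $Q,Q^-$ of $G$ with Levi subgroup $M$. Let $P'\subset Q$
be the inverse image of $M\cap P\subset M$. Choose a maximal torus of $L$ and a
Borel subgroup $B\subset P'$ containing it. Let
$\Delta_L\subset\Delta_M\subset\Delta$ be the resulting simple roots of
$L,M,G$.

Since $\fn$ is abelian, $\Delta_M\setminus\Delta_L$ consists of cominuscule
roots $\gamma_1,\dots,\gamma_r$ of distinct simple factors of $M$. Let
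$\theta_1,\dots,\theta_r$ be the highest roots of these factors. Then
$\fn=\bigoplus\fn_j$, where $\fn_j$ is an irreducible $L$-module with lowest
weight $\gamma_j$ and highest weight $\theta_j$.

Consider $G\times G$ with the Borel subgroup $B\times B^-$. Index its simple
roots by $I_0$, and let $J\subset I_0$ correspond to $P'\times Q^-$. With
$\omega_\alpha$ the fundamental weights of $G$, put
$$\nu=6\sum_{\alpha\in\Delta\setminus\Delta_M}\omega_\alpha,\qquad
\lambda_j=(\theta_j+\nu,\,-\nu).$$
Then $\nu$ is a character of $M$. Each $\lambda_j$ is dominant for
$B\times B^-$, because $\langle\theta_j,\alpha^\vee\rangle$ is $\ge0$ on
$\Delta_M$ and $\ge-3$ on $\Delta$. Let $I=I_0\sqcup\{0_1,\dots,0_r\}$, and
extend the Cartan matrix of $G\times G$ by
$$a_{i,0_j}=-\langle\lambda_j,\alpha_i^\vee\rangle,\quad
a_{0_j,i}=-\frac{2(\lambda_j,\alpha_i)}{(\theta_j,\theta_j)}\quad(i\in I_0),
\qquad a_{0_j,0_k}=2\delta_{jk}.$$
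Squared root lengths lie in $\{2,1,2/3\}$, so the factor $6$ makes these
numbers integers. We obtain a symmetrizable generalized Cartan matrix. Its
group $\cG$ receives a homomorphism from $G\times G$, under which
$-\alpha_{0_j}$ restricts to $\lambda_j$.

Let $K=J\cup\{0_1,\dots,0_r\}$, and let $w_L$ be the longest element of the
Weyl group of $L$. Then
$$-w_L(\Delta_M)=\Delta_L\cup\{-\theta_1,\dots,-\theta_r\},\qquad
-w_L(\gamma_j)=-\theta_j .$$
Since $\nu$ is orthogonal to $\Delta_M$, the diagram $K$ is therefore that of
$M\times M$, and $0_j$ is a cominuscule node of the first copy. In particular
$W_K$ is finite. Let $w_1$, $w_2$ be the longest elements of $W_{I_0}\cap W^J$,
$W_K\cap W^J$ respectively, and define
$$\kappa(\xi)=w_1w_2 .$$

\begin{prop}\label{exist}
The Schubert variety $X(\kappa(\xi))\subset\cG/\cP_J$ is smooth, and contains
$T^*_\xi(G/P)$ as an open subset, equivariantly for the diagonal $G$.
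\end{prop}
\begin{proof}
We use the fibre bundle description of \cite{lrs}. The Schubert variety of
$w_1$ in $\cG/\cP_K$ is $G/P'\times G/Q^-$. Its inverse image in $\cG/\cP_J$
is $X(w_1w_2)$. Hence
$$X(\kappa(\xi))=(G\times G)\times^{P'\times Q^-}E,\qquad E=\cP_K/\cP_J,$$
which is smooth. The unipotent radical of $P'\times Q^-$ lies in that of
$\cP_K$, so it acts trivially on $E$. The nodes $0_j$ are cominuscule in
distinct components of $K$. So the exponential map identifies the open cell of
$E$ centred at $e$ with the direct sum of the irreducible
$(L\times M)$-modules of highest weights $\lambda_1,\dots,\lambda_r$. On the
diagonal $L$ the characters $\nu$ and $-\nu$ cancel, and this sum becomes
$\fn$.

The diagonal $G$-orbit of the base point of $G/P'\times G/Q^-$ is
$G/(M\cap P)$, and it is open by dimension. The unipotent radical of $M\cap P$
acts trivially on both $E$ and $\fn$. Thus we have open inclusions
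$$G\times^{M\cap P}\fn\ \subset\ G\times^{M\cap P}E\ \subset\ X(\kappa(\xi)),$$
and Lemma~\ref{induce} applies.
\end{proof}

\begin{remark}\label{kappa}
Let $\xi=0$, with $G$ simple and $G/P$ cominuscule. Then $\nu=0$, the second
copy of $G$ may be discarded, and what remains is the untwisted affine matrix
of $G$. We write $\kappa$ for $\kappa(0)$. It is the element used in
\cite{lrs}, and for $G_{d,n}$ it is the element $\kappa_d$ of \cite{lak}. At the
other extreme, $M=L$ gives the classical inclusion
$G/L\subset G/Q\times G/Q^-$. For an intermediate example in any type of rank
$\ge2$, take $P$ to be a Borel subgroup and $\xi$ generic on a root
hyperplane; then $Y_\xi=\PP^1$.
\end{remark}

\section{The main Lemma}\label{main}
Let now $\cG$ be arbitrary, and $X=X(w)\subset\cG/\cP_J$. For
$J\subset K\subset I$, let $p_K:X\to\cG/\cP_K$ be the projection. Fix a
cocharacter $\tau_K$ of $\cT$ such that $\langle\alpha_i,\tau_K\rangle$ is zero
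for $i\in K$ and positive for $i\notin K$. For $y\in W^K$ with $y\le w$, let
$E_K(y)$ be the fibre of $p_K$ through $y$. Every fibre of $p_K$ is an
$H$-translate of one of these.

These fibres have been studied in \cite{rs,or}, and part (1) below is known.
The use of fixed loci in part (2) goes back to Billey and Braden
(cf.~\cite{bibr}).

\begin{lem}\label{fibre}
Let $E=E_K(y)$.
\begin{enumerate}
\item $E$ is the union of the translates $yX(x)$ with $x\in W_K\cap W^J$ and
$yx\le w$. In particular it is connected.
\item $E$ is a connected component of the fixed locus of $y\tau_K$ in $X$. In
particular it is smooth wherever $X$ is.
\item If $X$ is smooth along $E$, then $\ker(dp_K)_z=T_zE$ for all $z\in E$.
\item Let $U\subset X$ be an open set containing $y$ and all the curves
$yX(s_i)$, $i\in K\setminus J$. Then every $g\in\cO(U)$ is constant on
$E\cap U$.
\end{enumerate}
\end{lem}
\begin{proof}
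(1) The fibre of $\cG/\cP_J\to\cG/\cP_K$ through $y$ is the union of the sets
$yC(x)$, $x\in W_K\cap W^J$. By Fact 3, $yC(x)\subset C(yx)$.

(2) The cocharacter $\tau_K$ acts trivially on these $C(x)$, so $y\tau_K$ fixes
$E$ pointwise. Embed $\cG/\cP_K$ in the projective space of an integrable
highest weight module. All other weights have smaller $\tau_K$-degree than the
highest one. So $p_K(y)$ is an isolated fixed point of $y\tau_K$, and $E$ is
open and closed in the fixed locus.

(3) The set of $z\in E$ where the kernel is larger than $T_zE$ is closed and
$\cT$-stable. So it suffices to treat a $\cT$-fixed point $z$. By Fact 2, the
weights of $T_zX$ are distinct, and the kernel is spanned by tangent lines to
$\cT$-curves. On a $\cT$-curve, $p_K$ is $SL_2$-equivariant, hence is constant
or an embedding. The curves in question therefore lie in $E$.

(4) Take $x$ as in (1). After translation by $y^{-1}$, we may regard $g$ as a
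function on an open subset of $X(x)$ containing $e$ and all Schubert curves of
$X(x)$. It equals $g(e)$ on these curves. Suppose that it takes a value
$c\ne g(e)$. The closure of a component of $\{g=c\}$ is then a prime divisor
$D$ which misses $e$ and the Schubert curves.

Since $C(x)$ is an affine space, $D$ is linearly equivalent to an $H$-stable
divisor. The locus where $D$ is not Cartier is thus closed and $H$-stable. It
misses $e$, so it is empty. By Fact 1, $D$ is numerically trivial, which is
impossible for a non-zero effective divisor on a projective variety.
\end{proof}

\begin{lem}[Main Lemma]\label{crucial}
Let $U\subset X$ be open, let $f:U\to V$ be a proper morphism of varieties,
and let $F$ be a connected component of a fibre of $f$. There exist $h\in H$,
$K\supset J$ and $y\in W^K$ such that
$$hF=E_K(y),\qquad yX(s_i)\subset hF\quad\text{for all }i\in K\setminus J .$$
In particular, if $U$ is smooth, then all fibres of $f$ are smooth.
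\end{lem}
\begin{proof}
We may assume that $V$ is affine. For $z\in U$, let $F(z)$ be the connected
component of $f^{-1}(f(z))$ containing $z$. It is the largest connected
complete subvariety of $U$ through $z$.

\head{Step 1:} \emph{If $h\in H$ and $z,hz\in U$, then $hF(z)=F(hz)$.}

We use the classical topology. Let $V'$ be a compact neighbourhood of $f(z)$.
Then $U'=f^{-1}(V')$ is compact. For $h$ near $1$, we have $h^{\pm1}U'\subset U$
and $F(hz)\subset U'$. By maximality, $hF(z)\subset F(hz)$ and
$h^{-1}F(hz)\subset F(z)$. So the assertion holds for $h$ near $1$. As $z$ was
arbitrary, $h\mapsto h^{-1}F(hz)$ is locally constant on
$\{h\in H\mid hz\in U\}$. This set is Zariski open in $H$, hence connected, and
Step 1 follows.

Let $H_F$ be the stabilizer of $F$. By Step 1, $hF\cap F\neq\emptyset$ implies
$h\in H_F$. Therefore:
\begin{itemize}
\item[$(*)$] $H_F$ contains the stabilizer $H_z$ of each $z\in F$, and each
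non-empty intersection of $F$ with a cell is a single $H_F$-orbit.
\end{itemize}
Translating $U$, we may assume that $F$ contains a $\cT$-fixed point. Then
$H_F$ is the semidirect product of $\cT$ with a unipotent group, so it is
connected. By Borel's theorem it fixes a point of $F$, necessarily some
$y\in W^J$. By $(*)$, $H_F=H_y$.

\head{Step 2:} \emph{$y^{-1}F$ is a union of Schubert varieties $X(x)$, and
$\ell(yx)=\ell(y)+\ell(x)$ for every $x\in W^J$ lying in $y^{-1}F$.}

Suppose that $F$ meets $C(y')$. The intersection is closed in $C(y')$ and
$\cT$-stable, so it contains $y'$. By $(*)$, $H_{y'}\subset H_y$. For a positive
real root $\beta$, the group $U_\beta$ moves the point $y$ exactly when
$\beta\in\Inv(y)$, and likewise for $y'$. Hence $\Inv(y)\subset\Inv(y')$. By
Fact 3, $y'=yx$ with lengths adding, and so $x\in W^J$.

By $(*)$ again, $F\cap C(y')=H_y\,y'$. This set is irreducible of dimension
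$\dim H_y-\dim H_{y'}=\ell(x)$. It contains $yC(x)$, because the roots in
$y\Inv(x)$ are positive and not in $\Inv(y)$. Its closure is therefore $yX(x)$,
which proves Step 2.

\head{Step 3:} Let $K$ be the union of $J$ and the set of $i\notin J$ with
$yX(s_i)\subset F$. By Step 2, $ys_i>y$ for these $i$, so $y\in W^K$. If
$yX(x)\subset F$, all Schubert curves of $X(x)$ have their index in $K$, so
$x\in W_K$. Thus $F\subset E=E_K(y)$. By Lemma~\ref{fibre}(4), $f$ is constant
on $E\cap U$, so $F$ is a connected component of $E\cap U$. Being complete, $F$
is open and closed in the connected variety $E$. Hence $F=E$.

The last assertion follows from Lemma~\ref{fibre}(2).
\end{proof}

\section{Cotangent bundles}\label{bundle}
We first find the flag varieties all of whose Springer fibres are smooth.
Simple roots are numbered as in Bourbaki, and $P_k$ is the maximal parabolic
subgroup omitting $\alpha_k$. The \emph{exceptional pairs} are $(C_n,P_1)$ and
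$(B_n,P_n)$ for $n\ge2$, and $(G_2,P_1)$. They are not cominuscule, but their
flag varieties are Hermitian symmetric: these are $\PP^{2n-1}$, the spinor
variety of $D_{n+1}$, and the five-dimensional quadric.

\begin{lem}\label{springer}
Let $G$ be semisimple, and suppose that all fibres of $\mu:T^*G/P\to\fg$ are
smooth. Then in each simple factor of $G$ not contained in $P$, the subgroup
$P$ is cominuscule or gives an exceptional pair. In particular $G/P$ is
Hermitian symmetric.
\end{lem}
\begin{proof}
Let $R$ be the root system of $G$. Call a pair $\alpha,\beta\in R$ \emph{bad} if
$R'=R\cap(\mathbb Z\alpha+\mathbb Z\beta)$ is irreducible of rank two and
contains no root of $L$.

We claim that there is no bad pair. Given one, let $D=\ker\alpha\cap\ker\beta$,
and let $G'$ be the connected centralizer of $D$; its root system is $R'$. Then
$B'=G'\cap P$ is a Borel subgroup of $G'$, and $G'/B'$ is a component of
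$(G/P)^D$. Let $x$ be a subregular nilpotent element of
$\operatorname{Lie}G'$. The variety
$\mu^{-1}(x)=\{gP\mid x\in\Ad(g)\fu\}$ is $D$-stable, and meets $G'/B'$ in the
Springer fibre of $x$ for $G'$. This intersection is smooth by Fact 4. But it
is a Dynkin curve, that is, a connected union of projective lines with at least
one line for each simple root (cf.~\cite[\S3.10]{stein}). So it is singular,
and the claim follows.

It remains to produce a bad pair when $G$ is simple and $P\neq G$ is neither
cominuscule nor exceptional.

\head{Case 1:} $P$ omits two simple roots $\alpha_i,\alpha_j$. Let
$\beta=\alpha_j$, and let $\alpha$ be the sum of the simple roots on the path
from $i$ to $j$, with $\alpha_j$ left out. Then $\alpha+\beta\in R$. The
coefficients of $a\alpha+b\beta$ at $\alpha_i,\alpha_j$ are $a,b$, so the pair
is bad.

\head{Case 2:} $P=P_k$. It suffices to find roots $\alpha,\beta$ of $\fu$ with
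$R'=\pm\{\alpha,\beta,\alpha+\beta\}$. In simply laced types, any two roots of
the non-abelian algebra $\fu$ whose sum is a root will do. In the other types,
take the following pairs (in $F_4$, roots are given by their coefficients).
$$\begin{array}{l|l}
B_n,\ C_n,\quad 2\le k\le n-1&\varepsilon_1-\varepsilon_n,\ \
\varepsilon_2+\varepsilon_n\\
F_4,\quad k\le3&1220,\ \ 1122\\
F_4,\quad k=4&1111,\ \ 0121\\
G_2,\quad k=2&\alpha_2,\ \ 3\alpha_1+\alpha_2
\end{array}$$
This covers all cases.
\end{proof}

\begin{thm}\label{ctgt}
For a smooth connected projective variety $Y$, the following are equivalent.
\begin{enumerate}
\item $Y$ is Hermitian symmetric.
\item $T^*Y$ has a Schubert compactification.
\item $T^*Y\times Z$ has a Schubert compactification for some non-empty
variety $Z$.
\end{enumerate}
\end{thm}
\begin{proof}
The implication (1)$\Rightarrow$(2) is the theorem of \cite{lak,lrs}, or
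Proposition~\ref{exist} with $\xi=0$; and (2)$\Rightarrow$(3) is trivial.
Assume (3). Shrinking $Z$, we may suppose that it is smooth and affine. Let
$U=T^*Y\times Z$ be open in $X=X(w)$.

The rational variety $U$ dominates $Y$, so $H^0(Y,\Omega_Y)=0$. Hence the normal
bundle of the zero section $Y\times Z\subset U$ has no non-zero section, and
every vector field on $U$ is tangent to $Y\times Z$. As $H$ is connected, the
closure $X'$ of $Y\times Z$ is $H$-stable. Thus $X'$ is a Schubert variety, and
$Y\times Z=X'\cap U$ is open in it.

Apply Lemma~\ref{crucial} to $X'$, the projection $Y\times Z\to Z$, and a fibre
$F=Y\times\{z\}$. After translating $U$, we obtain $K$ and $y$ such that
$F=X'\cap E$, where $E=E_K(y)\subset X$, and such that $F$ contains the curves
$yX(s_i)$, $i\in K\setminus J$. By Lemma~\ref{fibre}(1), $Y$ is isomorphic to a
Schubert variety. So its global vector fields span the tangent spaces over a
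dense open subset $Y^\circ$.

We show that $E=F$. Vector fields on $Y$ and functions on $Z$ give regular
functions on $U$, and these are constant on $E\cap U$ by Lemma~\ref{fibre}(4).
Hence
$$E\cap(T^*Y^\circ\times Z)=Y^\circ\times\{z\},$$
and $F$ is an irreducible component of $E$. By Lemma~\ref{fibre}(2), $E$ is
smooth along $F$, so no other component meets $F$. Since $E$ is connected,
$E=F$.

By Lemma~\ref{fibre}(3), $dp_K$ embeds the normal bundle
$\Omega_Y\oplus\cO_Y^{\dim Z}$ of $F$ as a subbundle of a trivial bundle.
Therefore $TY$ is globally generated, and $Y$ is homogeneous. A homogeneous
projective variety is the product of an abelian variety and a flag variety
(cf.~\cite{br}). As $H^0(Y,\Omega_Y)=0$, we get $Y=G/P$.

Finally, $\mu\times\mathrm{id}:U\to\fg\times Z$ is proper. Its fibres are smooth
by Lemma~\ref{crucial}, and Lemma~\ref{springer} gives (1).
\end{proof}

\begin{thm}\label{twist}
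Let $G,P,\xi,Y_\xi,\fn$ be as at the beginning of \S\ref{elt}.
\begin{enumerate}
\item If $\fn$ is abelian, then the smooth variety $X(\kappa(\xi))$ is a
$G$-equivariant Schubert compactification of $T^*_\xi(G/P)$.
\item If $T^*_\xi(G/P)$ has a Schubert compactification, then $Y_\xi$ is
Hermitian symmetric.
\item For $G$ simply laced, $T^*_\xi(G/P)$ has a Schubert compactification if
and only if $\fn$ is abelian.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is Proposition~\ref{exist}. If a Schubert compactification exists, the
fibres of $\mu$ are smooth by Lemma~\ref{crucial}. By Lemma~\ref{induce}, so
are those of the moment map of $T^*Y_\xi$. Lemma~\ref{springer}, applied to the
derived group of $M$, gives (2). It also gives (3), since exceptional pairs are
not simply laced.
\end{proof}

\begin{remark}\label{gap}
The theorem leaves open the twists for which $Y_\xi$ is Hermitian symmetric and
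an exceptional pair occurs in $M$. If such a pair occupies a whole simple
factor of $G$, we may replace it by the corresponding cominuscule pair without
changing the variety. We do not know the answer when $(B_n,P_n)$ or $(C_n,P_1)$
occurs in a proper Levi subgroup of a factor of type $B$, $C$ or $F_4$.
\end{remark}

\subsection{Symplectic resolutions}
A \emph{conical symplectic resolution} is a smooth connected variety $S$ with an
algebraic symplectic form $\omega$ and a $\C^*$-action, subject to the following
conditions. The ring $A=\cO(S)$ is finitely generated, $\pi:S\to\Spec A$ is
projective and birational, $A=\bigoplus_{k\ge0}A_k$ with $A_0=\C$, and $\omega$
has weight $l>0$. The last step of the next proof, which recognizes a cotangent
bundle from a $\C^*$-action, is a familiar device (cf.~\cite{bf}).

\begin{thm}\label{symp}
A conical symplectic resolution $S$ has a Schubert compactification if and only
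if, as a variety, $S\cong T^*Y\times\C^{2k}$ with $Y$ Hermitian symmetric and
$k\geq0$.
\end{thm}
\begin{proof}
Sufficiency follows from Theorem~\ref{ctgt} and $\C^{2k}\subset\PP^{2k}$. For
necessity, we assume only that some $S\times\C^m$ is open in a Schubert variety,
and use induction on $\dim S$.

Note that if a vector field on $S$ generates an algebraic action of $\C$ or
$\C^*$ on $\Spec A$, then it does so on $S$. Indeed, its flow is complete since
$\pi$ is proper. The resulting holomorphic action is a rational map since $\pi$
is birational, hence is regular. Let $A_+=\bigoplus_{k>0}A_k$.

\head{Case 1:} There are homogeneous $f,g\in A_+$ with $\{f,g\}=1$.

Then $\deg f+\deg g=l$. So the Hamiltonian fields of $f,g$ lower degrees, and
they commute. They generate an action of the additive group $\C^2$, for which
$(f,g):S\to\C^2$ is equivariant with respect to translations. Hence
$S\cong S'\times\C^2$, where $S'=\{f=g=0\}$ is again a conical symplectic
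resolution. We conclude by induction.

\head{Case 2:} $\{A_+,A_+\}\subset A_+$.

Let $F$ be the fibre of $\pi$ over the vertex; it is connected. Apply
Lemma~\ref{crucial} to $\pi\times\mathrm{id}$. With Lemma~\ref{fibre}, it shows
that $F$ is isomorphic to a smooth Schubert variety, and that there is a
morphism $p$ on $S$ which contracts $F$ and satisfies $\ker dp_z=T_zF$ for
$z\in F$. Near $F$, this morphism factors through $\pi$, because $\pi$ is proper
and $\pi_*\cO_S=\cO$. So the conormal bundle $N^*$ of $F$ is spanned by the
$df$, $f\in A_+$. By the hypothesis of Case 2, $F$ is coisotropic. It is also
isotropic, being rational. Thus $N^*\cong TF$, this bundle is globally
generated, and $F$ is a flag variety by \cite{br}.

Let $\cI$ be the ideal sheaf of $F$, so that
$\cI^j/\cI^{j+1}\cong\operatorname{Sym}^jTF$. These bundles have no $H^1$, by
Grauert--Riemenschneider vanishing for the proper, generically finite moment
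map of $T^*F$. By the theorem on formal functions, $A_+\to H^0(F,N^*)$ is onto.
So every vector field on $F$ is the restriction of a Hamiltonian field
$\zeta_h$.

Apply this to the restriction of the field $\epsilon$ generating the
$\C^*$-action; by homogeneity we may take $h\in A_l$. The field
$\zeta=(\epsilon-\zeta_h)/l$ vanishes on $F$, preserves each $A_k$, and
satisfies $\mathcal L_\zeta\omega=\omega$. Since $\omega$ pairs $TF$ perfectly
with $N$, the field $\zeta$ acts by $1$ on $\cI/\cI^2$, hence by $j$ on
$\cI^j/\cI^{j+1}$. Filtering the finite-dimensional space $A_k$, $k>0$, by order
of vanishing along $F$, we see that $\zeta$ is diagonalizable on it with
positive integer eigenvalues.

So $\zeta$ generates a $\C^*$-action which contracts $\Spec A$ to the vertex. On
$S$ it fixes $F$ with normal weight $1$, and every point has a limit in $F$. By
Fact 4, $S\cong T^*F$. Now Theorem~\ref{ctgt} applies.
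\end{proof}

\section{Uniqueness of the compactification}\label{unique}
A Schubert variety $X(w)$ is unchanged if we delete from $I$ the indices not
occurring in $w$. So we assume from now on that all indices occur.

\begin{thm}\label{uniq}
Let $Y=G/P$ be cominuscule, with $G$ simple and $P$ omitting $\alpha_d$. If
$X=X(w)\subset\cG/\cP_J$ is a Schubert compactification of $T^*Y$, then
$X\cong X(\kappa)$. If $Y$ is not a projective space, then after relabelling,
$(a_{ij})$ is the untwisted affine matrix $(\tilde a_{ij})$ of $G$,
$J=I\setminus\{0,d\}$, and $w=\kappa$.
\end{thm}
\begin{proof}
Let $n=\dim Y$. We use three known properties of a cominuscule $Y$:
$\operatorname{Aut}^0(Y)$ is the adjoint group of $G$ (cf.~\cite{dem}); the
bundle $\Omega_Y$ has only scalar endomorphisms (cf.~\cite{ram}); and the Bruhat
order on its Schubert varieties is the weak order (cf.~\cite{proc}).

The proof of Theorem~\ref{ctgt}, with $Z$ a point, shows that the zero section
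is a Schubert variety $Y=X(v)$, and that $Y=E_K(e)$. Here $K\setminus J$ is a
single index, since $b_2(Y)=1$. As $X$ is smooth at $e$, it is smooth.

\head{Step 1: Weights.} The normal bundle $N$ of $Y$ is $H$-equivariant, and is
isomorphic to $\Omega_Y$ as a bundle. The space
$\operatorname{Hom}(\Omega_Y,N)$ is a line. So, equivariantly, $N$ is $\Omega_Y$
twisted by a character $-\chi$. The cocharacter $\tau_K$ acts on $N$ with the
single weight $-\langle\chi,\tau_K\rangle$. This is non-zero by
Lemma~\ref{fibre}(2), and negative since the weights at $e$ are negative roots.
By Fact 4, the points attracted to $Y$ by $\tau_K^{-1}$ form an open set
$X^\circ$ which is $\cT$-isomorphic to $N$. It is a union of fibres of $p_K$.
These are complete and connected, so the moment map
$\mu:X^\circ\cong T^*Y\to\fg$ is constant on them.

Choose a Borel subgroup and a maximal torus of $\operatorname{Aut}^0(Y)$
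containing the images of $H$ and $\cT$, and take $P$ to be the stabilizer of
$e$. The Bruhat cells of $G/P$ are unions of $H$-orbits. Both kinds of cells are
counted by the Euler characteristic, so they coincide. For a root $\beta$ of
$G$, let $\bar\beta$ be its pull-back to $\cT$.

The Weyl conjugates of $\beta$ span the root space, so they are not all roots of
$L$. Hence the line $\fg_\beta$ lies in $T_x^*Y\subset\fg$ for some fixed point
$x$. By Fact 2, $\bar\beta$ and $\bar\beta-\chi$ are roots of $\cG$. The closure
of this line in $X$ is mapped by $p_K$ onto the $\cT$-curve $\Gamma$ through
$p_K(e)$ of weight $\bar\beta-\chi$. Thus
$\fg_\beta=\mu(X^\circ\cap p_K^{-1}\Gamma)$, and $\bar\beta$ determines $\beta$.

\head{Step 2: Simple roots.} Let $\alpha$ be a simple root of $G$. Choose a
Schubert variety of $G/P$ of least dimension whose reduced word involves
$s_\alpha$, and let $x$ be the fixed point of its open cell. The only left
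descent of this word is $s_\alpha$. So the variety has a single Schubert
divisor, with fixed point $s_\alpha x$. Now regard $x$ as an element of $W^J$,
and choose $i\in I$ with $s_ix<x$. Then $s_ix$ is the same point as
$s_\alpha x$. Comparing the weights of the curve joining it to $x$ gives
$\bar\alpha=\alpha_i$.

By Step 1, this identifies the simple roots of $G$ with the $\alpha_i$ for $i$
in a subset $I_0\subset I$, and we drop the bars. We have $K\setminus J=\{d\}$,
and $I_0\subset K$ since $\tau_K$ acts trivially on $Y$. The weights of $T_eX$
are
$$-\beta\quad\text{and}\quad\beta-\chi,\qquad\beta\text{ a root of }\fu .
\leqno{(**)}$$

Since $X\ne Y$, there is an index $0\in I\setminus K$. The curve $X(s_0)$ shows
that $\alpha_0=\chi-\beta$ for some root $\beta$ of $\fu$. Let $\theta$ be the
highest root of $G$. As $\chi-\theta=\alpha_0-(\theta-\beta)$ is a root,
$\beta=\theta$. So
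$$\chi=\alpha_0+\theta .$$
By $(**)$, a cocharacter orthogonal to $\alpha_i$ for all $i\in I_0\cup\{0\}$
acts trivially on $X$. It is then orthogonal to $\Inv(w)$, which has the same
span as the set of all simple roots. Hence $I=I_0\cup\{0\}$, $K=I_0$ and
$J=I\setminus\{0,d\}$.

\head{Step 3: $a_{ij}=\tilde a_{ij}$ for $i\in I_0$.} Let $j\ne i$. Then
$\alpha_j-\tilde a_{ij}\alpha_i$ is a root $\beta$ of $G$ if $j\neq0$, and has the
form $\chi-\beta$ if $j=0$. By Step 1 it is a root of $\cG$, so the Serre
relations give $a_{ij}\le\tilde a_{ij}$. Write $\chi=\sum m_j\alpha_j$. All $m_j$
are positive, and $\sum_j m_j\tilde a_{ij}=0$. It therefore suffices to show
that $s_i\chi=\chi$.

Choose a fixed point $x\in Y$ at which $-\alpha_i$ is a weight of $TY$, and let
$C\subset Y$ be the $\cT$-curve joining $x$ and $s_ix$. Let $D$ be the identity
component of $\ker\alpha_i\cap\ker\chi$, and $\Sigma$ the component of $X^D$
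containing $C$. Its tangent weights are $-\alpha_i,\ \alpha_i-\chi$ at $x$, and
$\alpha_i,\ -\alpha_i-\chi$ at $s_ix$. So $\Sigma$ is a smooth projective toric
surface. The normal bundle of $C$ in it is $\Omega_C$, whence $C^2=-2$.

The surface $\Sigma$ is paved by affine spaces $C(z)^D$, each an orbit of the
connected group $Z_H(D)$. Exactly one of them is a point. The closure of each
one-dimensional cell contains this point, and only two $\cT$-curves of $\Sigma$
pass through it. So $b_2(\Sigma)\le2$, and $\Sigma$ is the Hirzebruch surface
$\mathbb F_2$. Its $\cT$-stable section disjoint from $C$ has weights
$\pm\alpha_i$, so $s_i$ exchanges the two fixed points on that section. By
Fact 2, $s_i$ carries the ruling through $x$ to the ruling through $s_ix$. Thus
$s_i(\alpha_i-\chi)=-\alpha_i-\chi$, that is, $s_i\chi=\chi$.

\head{Step 4: A fibration.} By Step 3, the Levi subgroup of $\cP_K$ has the
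root system of $G$, and $W_K$ fixes $\chi$. By dimension, $Y=\cP_K/\cP_J$, and
$v$ is the longest element of $W_K\cap W^J$. We take $G$ simply connected, so
that it maps to this Levi subgroup.

Let $K'=I\setminus\{d\}$, and let $x$ be $e$ or $v$; then $x\in W^{K'}$. The
weights of $T_xX$ are the images under $x$ of the weights $(**)$. Exactly $n$ of
the latter, namely the $\beta-\chi$, are orthogonal to $\tau_{K'}$. By
Lemma~\ref{fibre}, $E_{K'}(x)$ is smooth and irreducible of dimension $n$. Thus
$E_{K'}(v)=vX(u)$, with $u\in W_{K'}\cap W^J$ of length $n$ and $vu\le w$. By
lengths, $w=vu$.

The Schubert variety $E_{K'}(e)$ contains $u$ and the points $s_ju$, $j\in J$,
since these are given by subwords of $vu$. So it equals $X(u)$, and it is
$\cP_J$-stable. Now $\cP_KX(u)$ is closed, irreducible, $\cB$-stable, of
dimension at most $2n$, and contains $w$. Hence it equals $X$, and $p_{K'}$ gives
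$$X\cong G\times^PX(u),$$
where the unipotent radical of $P$ acts trivially on $X(u)$.

Let $X_1=\cP_JX(s_0)\subset X(u)$. In the projective embedding of $X(u)$ given by
the $0$-th fundamental weight, $X_1$ is the cone in $\PP(\C\oplus\fu)$ over the
closed $L$-orbit in $\PP(\fu)$. By the list of cominuscule varieties, $L$ is
transitive on $\PP(\fu)$ exactly when $Y$ is a projective space.

\head{Case 1:} $Y$ is a projective space.

Then $X(u)=X_1=\PP(\C\oplus\fu)$, and $X$ is the bundle of lines in
$\cO_Y\oplus\Omega_Y$. The same applies to $X(\kappa)$, so $X\cong X(\kappa)$.

\head{Case 2:} $Y$ is not a projective space.

Then $\dim X_1<n$, so $u\notin W_Js_0$. Hence $s_0$ occurs at least twice in a
reduced word for $u$, which we fix. By Step 3, the node $0$ has the same
neighbours as in the affine diagram, and $\tilde a_{0j}=-1$ for each neighbour
$j$.

Suppose that such an $s_j$ occurs between two letters $s_0$. Then
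$s_0s_js_0\le u$, and by Fact 2, $-(\alpha_j-a_{0j}\alpha_0)$ is a weight of
$T_eX$. By $(**)$, $a_{0j}=-1$. At least one neighbour occurs in this way, since
the word is reduced. Outside type $A$ there is only one neighbour.

In type $A_{m-1}$ we have $2\le d\le m-2$, and the neighbours are $1$ and $m-1$.
Suppose, say, that only $s_1$ occurs between two letters $s_0$; then
$a_{01}=-1$. Let $u'\in W^J$ be the part of the word that starts at the first
$s_0$. Its only right descent is $s_0$, so its support is connected. This
support omits $d$ and $m-1$, so it lies in the diagram $\{0,1,\dots,d-1\}$ of
type $A_d$. The non-trivial minimal representatives there are
$s_k\cdots s_1s_0$, in which $s_0$ occurs only once. This is a contradiction, so
both neighbours occur.

Thus $(a_{ij})=(\tilde a_{ij})$. The longest element of $W_{K'}\cap W^J$ now has
length $n$ (cf.~\S\ref{cartan}), so it is $u$, and $w=vu=\kappa$.
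\end{proof}

\begin{remark}
Uniqueness fails for products. Take $I=\{1,2,3,4\}$, $J=\emptyset$, and the
symmetric matrix with $a_{13}=a_{24}=-2$, $a_{34}=-m$ ($m\ge0$) and
$a_{12}=a_{14}=a_{23}=0$. In the smooth toric variety $X(s_1s_2s_3s_4)$, the
surface $X(s_1s_2)=\PP^1\times\PP^1$ has normal bundle
$\cO(-2,0)\oplus\cO(0,-2)$. By Fact 4, $T^*(\PP^1\times\PP^1)$ is an open subset.
The anticanonical degrees of the four Schubert curves, which generate the cone
of curves, are $0,0,2-m,2$. So these compactifications are pairwise
non-isomorphic.
\end{remark}

\end{document}
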